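# Channel Interconversion via Input Reweighting: Centroids, Error Exponents and Activation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of simulating $\rho n$ uses of one noisy channel with $n$ uses of another, when the sender and the receiver share non-signaling correlations. The best rate is the ratio of the Shannon capacities, and the error exponent below this rate has been an open question. We give a single-letter formula for it. The formula is exact for all discrete memoryless channels and all rates when a noiseless side channel of zero rate is allowed. Without the side channel it remains exact, outside a countable set of rates, up to a positive critical exponent. This critical exponent is infinite unless each channel has an output letter that all of its inputs can produce. We show by example that it cannot be raised by any constant factor. The optimal simulator compares each channel with an information centroid and places optimized, exponentially small weights on the input types.

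## 1 Introduction

The use of one channel to imitate another is a basic question of information theory. With shared randomness, a channel $W$ simulates a channel $V$ with vanishing error at every rate below the ratio of their capacities [BSST02]. Non-signaling correlations, which include shared randomness and entanglement, give a tractable version of the problem with the same limit [CLMW11].

In this paper we ask how fast the error vanishes. The answer is known if one channel is noiseless. For a noiseless target it is the sphere-packing exponent [Mat12, Pol13]. For a noiseless source it was found in [OCCB24], which lists the error exponent and the strong converse exponent for two noisy channels as unresolved. The strong converse exponent was then determined in [OYB25], and the second-order term at fixed error in [OB26]. Rényi capacities are known to be monotone under non-signaling simulation [OYB25, SHT26]. To our knowledge, no formula for the error exponent of a general pair was available.

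Two features make the noisy case different. First, converting $W$ into bits and the bits into $V$ is wasteful: if $W=V$, rate one is achievable with no error at all. The noise of the source should be used to produce the noise of the target. Second, the simulator must avoid unusually uninformative outputs and also reproduce unusually informative ones. These two goals can call for different input distributions.

Our approach shares the centroid viewpoint of Gao, Kannan, Oh and Viswanath [GKOV16]. They measure a conditional distribution by its *potential* influence, that is, by what it could convey under another input law. They analyze this quantity through its information centroid, and estimate it by attaching weights to the inputs and optimizing the weights. Optimized weights also appear here, on an exponential scale, with one weight for each input type. The **main contributions** are as follows.

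- *Reduction to a weighting problem:* At every blocklength, the optimal error lies between two values of one explicit optimization over weights on input types (Proposition 2).
- *The error exponent:* We solve this optimization asymptotically. This gives the exact exponent for every pair of channels and every rate when $o(n)$ noiseless bits are allowed (Theorem 1).
- *Removing the side channel:* We show that these bits are unnecessary up to a critical exponent, which is always positive and often infinite (Theorem 2). Above it they can help. We do not determine the exponent without them in that remaining range.

## 2 A Centroid Approach

The source $W$ maps $\mathcal X$ to $\mathcal Y$, and the target $V$ maps $\mathcal A$ to $\mathcal B$. All alphabets are finite and both channels have positive capacity. We write $W_x=W(\cdot|x)$, and $\mathrm{id}_M$ for the noiseless channel on $M$ letters. Logarithms are natural unless stated otherwise.

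A *non-signaling box* is a conditional distribution $\Pi(x,b|a,y)$ such that $P_a(x)=\sum_b\Pi(x,b|a,y)$ does not depend on $y$, and $N(b|y)=\sum_x\Pi(x,b|a,y)$ does not depend on $a$. It simulates the channel $\tilde V(b|a)=\sum_{x,y}\Pi(x,b|a,y)W(y|x)$. Define
$$\varepsilon(W\to V)=\min_\Pi\max_a\tfrac12\|\tilde V_a-V_a\|_1 .$$
With $m=\lceil\rho n\rceil$, we study
$$\varepsilon_n(\rho,M)=\varepsilon(W^{\otimes n}\otimes \mathrm{id}_M\to V^{\otimes m}).$$
This is nondecreasing in $\rho$, since target uses can be discarded. The case $M=1$ is *plain* simulation. We call the case $M=e^{o(n)}$ *activated*, borrowing a term used for a single extra bit in [OTB24].

**Centroids of all orders.** Let $D_\alpha$ be the Rényi divergence of order $\alpha\in[0,\infty)$. The Augustin information and the Rényi capacity are
$$I_\alpha(P,W)=\min_Q\sum_xP(x)D_\alpha(W_x\|Q),\qquad C_\alpha(W)=\max_PI_\alpha(P,W).$$
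At $\alpha=1$ they are mutual information and Shannon capacity.

Call a channel $T$ *admissible* if $T(y|x)=0$ whenever $W(y|x)=0$. Let $I(P,T)$ be its mutual information and $D(P,T)=\sum_xP(x)D(T_x\|W_x)$. Both are continuous on the compact set of admissible pairs $(P,T)$. For the target we write $S$ for an input distribution, $\hat T$ for a channel admissible for $V$, and $I(S,\hat T)$, $D(S,\hat T)$. All optimizations over $T$ and $\hat T$ are over admissible channels. We use the standard identity [Csi95, Nak19]
$$(1-\alpha)I_\alpha(P,W)=\min_T\{\alpha D(P,T)+(1-\alpha)I(P,T)\}.\tag{1}$$

**Tail exponents.** For a nondecreasing function $h$ of the order, put
$$e^-[h](\theta)=\max_{0\le\alpha\le1}(1-\alpha)(h(\alpha)-\theta),\qquad e^+[h](\theta)=\sup_{\alpha\ge1}(\alpha-1)(\theta-h(\alpha)).$$
Both are nonnegative and convex. The first is nonincreasing and 1-Lipschitz, and vanishes for $\theta\ge h(1)$. The second is nondecreasing, possibly infinite, and vanishes for $\theta\le h(1)$. We write
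$$e^\pm_P=e^\pm[I_\alpha(P,W)],\qquad f^\pm_S=e^\pm[\rho I_\alpha(S,V)-r],\qquad \theta_S=\rho I_1(S,V)-r .$$
The real parameter $r$ is an auxiliary shift, and $r=0$ in the theorems.

**Proposition 1.**

(a) $I_\alpha(P,W)$ is concave in $P$, nondecreasing in $\alpha$, and tends to $I_1(P,W)$ uniformly in $P$ as $\alpha\to1$.

(b) $e^-_P(\theta)$ is continuous in $P$ uniformly in $\theta$, and $e^+_P(\theta)$ is lower semicontinuous in $(P,\theta)$.

(c) With $D=D(P,T)$ and $I=I(P,T)$,
$$e^-_P(\theta)=\min_T\max\{D,\,I-\theta\},\qquad e^+_P(\theta)=\min\{D:\ I-D\ge\theta\}.$$
The same formulas give $f_S^\pm$, with $\rho D(S,\hat T)$ and $\rho I(S,\hat T)-r$ in place of $D$ and $I$.

(d) For each $\delta>0$ there is $\kappa(\delta)>0$, independent of $S$ and $r$, such that
$$f^-_S(\theta)\ge f^-_S(\theta+\delta)+\kappa(\delta)\quad\text{for }\theta\le\theta_S-\delta,\tag{2}$$
$$f^+_S(\theta+\delta)\ge f^+_S(\theta)+\kappa(\delta)\quad\text{for }\theta\ge\theta_S.\tag{3}$$

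*Proof.*

- (a) Concavity holds because $I_\alpha$ is a minimum of linear functions of $P$. Monotonicity follows from (1). The minimizer in (1) has $D\le\frac{|1-\alpha|}{\alpha}\log|\mathcal Y|$. Since $D=0$ forces $I=I_1(P,W)$, compactness gives the uniform limit.
- (b) By (1), $(1-\alpha)I_\alpha(P,W)$ is jointly continuous in $(\alpha,P)$. Both claims follow.
- (c) For fixed $P$, the functions $D$, $I$ and $D-I$ are convex in $T$; the last equals $-H(Y)$ plus a linear term. So $\alpha D+(1-\alpha)(I-\theta)$ is convex in $T$ for all $\alpha\ge0$, and affine in $\alpha$. Apply the minimax theorem on $\alpha\in[0,1]$ and on $\alpha\in[1,\infty)$, and use (1).
- (d) By (a), choose $\sigma\in(0,1)$ with $\rho|I_{1\pm\sigma}(S,V)-I_1(S,V)|\le\delta/2$ for all $S$. Then $f_S^-(\theta_S-\delta)$ and $f_S^+(\theta_S+\delta)$ are at least $\kappa(\delta)=\sigma\delta/2$. Both functions vanish at $\theta_S$, so convexity gives (2) and (3). ∎

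## 3 Simulators

### 3.1 Weights at finite blocklength

Let $k_n$ be the number of types in $\mathcal Y^n$. Let $Q_n$ choose a type uniformly, and then a sequence of that type uniformly. Define $\hat k_m$ and $\hat Q_m$ on $\mathcal B^m$ in the same way. These standard universal distributions act as centroids for all input types at once.

For $x\in\mathcal X^n$ of type $P$ and $a\in\mathcal A^m$ of type $S$, set
$$F_P(\theta)=\sum_y\min\{W^{\otimes n}(y|x),e^{n\theta}Q_n(y)\},\qquad \hat F_S(\theta)=\sum_b\min\{V^{\otimes m}(b|a),e^{n\theta}\hat Q_m(b)\}.$$
Put $G_P=1-F_P$ and $\hat G_S=1-\hat F_S$. Informally, $F$ is the mass of the outputs whose likelihood ratio against the centroid is below $e^{n\theta}$. We optimize over probability weights $\pi$ on the types of $\mathcal X^n$:
$$\Delta_n(r)=\max_S\,\min_\pi\,\sup_\theta\Big[\sum_P\pi(P)F_P(\theta)-\hat F_S(\theta+r)\Big].\tag{4}$$
Here $S$ ranges over the types of $\mathcal A^m$. The function $\Delta_n$ is nonnegative and nonincreasing.

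**Proposition 2.** For all $n$ and $M$,
$$\Delta_n\Big(\tfrac1n\log (M\hat k_m)\Big)\ \le\ \varepsilon_n(\rho,M)\ \le\ \Delta_n\Big(\tfrac1n\log (M/k_n)\Big).$$

The proof is in Appendix A. The lower bound is a data-processing argument of the kind used in [OYB25]. The upper bound builds a box from Blackwell's comparison of pairs of distributions [Bla53], in the approximate form studied by Renes [Ren16].

### 3.2 Optimized weights

Write $\pi(P)\approx e^{-nw(P)}$ and fix a desired exponent $E>0$. A type with too much weight produces more uninformative outputs than the target can absorb. The least penalty that prevents this, up to error $e^{-nE}$, is
$$w_S(P)=\sup_\theta\big[\min\{E,f^-_S(\theta)\}-e^-_P(\theta)\big]\in[0,E].\tag{5}$$
By Proposition 1(b), $w_S$ is continuous in $P$, uniformly in $S$. After paying this penalty, the source must still supply every informative event of the target that is more likely than $e^{-nE}$.

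**Definition.** The triple $(\rho,r,E)$ is *feasible* if, for every input distribution $S$ and every $\theta$ with $f^+_S(\theta)<E$, there is an input distribution $P$ with
$$w_S(P)+e^+_P(\theta)\le f^+_S(\theta).\tag{6}$$

Taking $\theta=\theta_S$ shows that feasibility requires each $w_S$ to vanish somewhere. Feasibility is preserved when $E$ decreases. Let $E^*(\rho)$ be the supremum of all $E$ for which $(\rho,0,E)$ is feasible, or zero if there is none. Substituting (5) into (6) gives the single-letter formula
$$E^*(\rho)=\inf_{S,\theta}\ \max\Big\{f^+_S(\theta),\ \sup_{P}\ \inf_{\theta'}\big\{g+e^-_P(\theta')\ :\ g+e^-_P(\theta')<f^-_S(\theta')\big\}\Big\},\tag{7}$$
where $g=f^+_S(\theta)-e^+_P(\theta)$. The outer infimum is over $f_S^+(\theta)<\infty$ and the supremum is over $g\ge0$, with $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

## 4 Exponent Guarantees

**Activated simulation.** Here the formula holds with no further condition on the channels or the rate.

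**Theorem 1.** For every $\rho>0$ and every sequence $M_n=e^{o(n)}$,
$$\limsup_{n\to\infty}-\tfrac1n\log\varepsilon_n(\rho,M_n)\le E^*(\rho).$$
For some sequence $M_n=e^{o(n)}$, the limit exists and equals $E^*(\rho)$.

In particular $E^*$ is nonincreasing. So it equals its right limit $E^*(\rho+)$ at all but countably many rates.

**Plain simulation.** The critical exponent is built from the reversed centroid, known as the umlaut information [GOR+25]:
$$U(P,W)=\min_Q\sum_xP(x)D(Q\|W_x)=-\log\sum_y\prod_xW(y|x)^{P(x)} .$$
Here $0^0=1$. Equivalently, $U(P,W)=\min\{D(P,T):I(P,T)=0\}$.

Let $u(W)$ be the supremum of all $u\ge0$ with the following property. For every $P$ and every $c<1$, there is $P'$ with
$$U(P',W)\ge u\qquad\text{and}\qquad I_\alpha(P',W)\ge c\,I_\alpha(P,W)\ \text{ for all }\alpha\in[0,1].$$
The *critical exponent* is $E_c(\rho)=\max\{u(W),\rho\,u(V)\}$.

**Proposition 3.**

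(a) If no output letter can be produced by every input, then $u(W)=\infty$.

(b) If one distribution $P^\star$ maximizes $I_\alpha(\cdot,W)$ for all $\alpha\in[0,1]$, then $u(W)\ge U(P^\star,W)$.

(c) Every channel of positive capacity has $u(W)>0$.

**Theorem 2.** For every $\rho>0$,
$$\min\{E^*(\rho+),E_c(\rho)\}\le\liminf_{n\to\infty}-\tfrac1n\log\varepsilon_n(\rho,1)\le\limsup_{n\to\infty}-\tfrac1n\log\varepsilon_n(\rho,1)\le E^*(\rho).$$

Thus the plain error exponent exists and equals (7) at every continuity point with $E^*(\rho)\le E_c(\rho)$. If either channel lacks a common output letter, this covers all continuity points. The proofs are in Appendices B–D.

## 5 Examples

### 5.1 Symmetric sources and noiseless channels

Suppose that one $P^\star$ attains $C_\alpha(W)$ for all $\alpha$. By concavity, this holds whenever the symmetries of $W$ act transitively on its inputs. Then $P^\star$ minimizes both $w_S$ and $e_P^+$, and feasibility forces $w_S(P^\star)=0$.

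Put $e_W^\pm=e^\pm[C_\alpha(W)]$ and $f_V^\pm=e^\pm[\rho C_\alpha(V)]$. We have $\max_Sf_S^-=f_V^-$. We also have $\min_Sf_S^+=f_V^+$ by the minimax theorem, because $(1-\alpha)I_\alpha$ is concave in $\alpha$ by (1). Hence, for every target,
$$E^*(\rho)=\min\Big\{\inf\{e_W^-(\theta):e_W^-(\theta)<f_V^-(\theta)\},\ \ \inf\{f_V^+(\theta):f_V^+(\theta)<e_W^+(\theta)\}\Big\}.\tag{8}$$
A comparison of two tails also governs large deviations for pairs of distributions [LCR+24]. The new feature of (7) is the competition between input types.

For $W=\mathrm{id}_2$, formula (8) gives $\sup_{\alpha\ge1}(\alpha-1)(\log2-\rho C_\alpha(V))$, except at its jump to infinity. This is the exponent of [OCCB24].

For $V=\mathrm{id}_2$ and arbitrary $W$, put $R=\rho\log2$. The worst $S$ is uniform, and feasibility says that $e_P^-(R-E)\ge E$ for some $P$. This gives the sphere-packing exponent $\sup_{0<\alpha<1}\frac{1-\alpha}\alpha(C_\alpha(W)-R)$, again except at its jump. In both cases $E_c=\infty$.

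### 5.2 Exponentially small weights are needed

The next two examples use bits. Let $\mathrm{Er}(d,\tau)$ be the $d$-ary erasure channel that delivers its input with probability $\tau$. Its Rényi capacity is $\frac{\alpha}{\alpha-1}\log(1-\tau+\tau d^{1-1/\alpha})$. Take $L=48$, $\rho=1$ and
$$W=\mathrm{id}_4\oplus \mathrm{Er}(2^{L+3},\tfrac12),\qquad V=\mathrm{id}_2\otimes \mathrm{Er}(2^{10L},2^{-9L}).$$
In the direct sum, the sender picks one summand and the receiver sees which one was used.

Here $C_5(V)\le5/4$, and $C_\alpha(V)\le L+2$ for all $\alpha$. So for every $S$ we have $f_S^-(\theta)\le(2-\theta)_+$, and $f_S^+(\theta)\ge3$ for $\theta\ge2$, and $f_S^+(\theta)=\infty$ for $\theta>L+2$.

The uniform input on the first summand has $w_S=0$ and satisfies (6) for $\theta\le2$. The uniform input on the second has $w_S\le2$. It also has $e_P^+(\theta)\le1$ for $\theta\le L+2$, as the test channel that never erases shows. So it satisfies (6) for $2<\theta\le L+2$, and $E^*(1)=\infty$.

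Now restrict $\pi$ in (4) to point masses. The converse proof in Appendix B then allows only those $P$ with $w_S(P)=0$. Let $S$ be uniform, let $E>1$, and let such a $P$ put mass $\sigma$ on the second summand. Apply Lemma 4(b) to the test channel that always erases there, which has $D=\sigma$. Every $\hat T$ has $I(S,\hat T)\ge1$, so $H_2(\sigma)+2(1-\sigma)\ge1$, where $H_2$ is the binary entropy. Hence $\sigma<0.9$ and
$$H(P)\le3+0.9(L+3)<L+1 .$$
It follows that $e_P^+(L+1)=\infty$. The target test channel that never erases gives $f_S^+(L+1)\le9L$. So using a single input type for each target type caps the exponent at $9L$.

### 5.3 The critical exponent cannot be raised

Let $W=\mathrm{Er}(2,\frac12)$. For $k\ge8$, let $V$ be the binary symmetric channel with crossover probability $2^{-k-1}$, and let $\rho=1.6/k$. Write $\lambda=\alpha/(1-\alpha)$, with $\lambda=\infty$ for $\alpha\ge1$.

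For $0<\lambda\le\frac14$ we have $C_\alpha(W)=\lambda(1-\log(1+2^{-1/\lambda}))\ge0.9\lambda$. By monotonicity, $C_\alpha(W)\ge0.9\min\{\lambda,\frac14\}$ for all $\alpha$. The test channel with uniform output shows that $U(S,V)\le k/2$ and $C_\alpha(V)\le\min\{1,\lambda k/2\}$. Thus $\rho C_\alpha(V)\le0.8\min\{\lambda,\frac14\}$, and (8) gives $E^*(\rho+)=\infty$. Also $u(W)=1$ and $\rho u(V)\le0.8$, so $E_c(\rho)=1$.

In plain simulation, the all-erased word $y_0$ has probability $2^{-n}$ under every input. Therefore $\tilde V(b|a)\ge2^{-n}N(b|y_0)$. Choose $b$ with $N(b|y_0)\ge2^{-m}$, and let $a$ be its bitwise complement. Then
$$\varepsilon_n(\rho,1)\ge2^{-n-m}-2^{-(k+1)m}.$$
So the plain exponent lies between $1$ and $1+1.6/k$, while the activated exponent is infinite. Since $k$ is arbitrary, no constant factor larger than one can be placed in front of $E_c$ in Theorem 2.

## 6 Discussion

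We have expressed the reliability of channel interconversion as an optimization over input weights and solved it in single-letter form. Some questions remain.

(a) Suppose both channels have a common output letter and $E^*(\rho)>E_c(\rho)$. Then Theorem 2 only bounds the plain exponent. Section 5.3 shows that a different formula is needed in this range.

(b) Theorem 1 is an upper bound for simulation with shared randomness or entanglement. The exact answer with shared randomness would include the classical reliability function at low rates, which is unknown.

(c) The use of several input compositions in one scheme goes back to joint source–channel coding [Csi80]. There the message class selects the composition. Here the composition is random even for a fixed target input, and its rare values supply the target's rare outputs.

(d) Our proofs rely on types. The estimators of [GKOV16] handle continuous outputs, and it would be interesting to extend (7) to that setting.

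## References

[Bla53] D. Blackwell. Equivalent comparisons of experiments. *Ann. Math. Statist.*, 24, 1953.

[BSST02] C. H. Bennett, P. W. Shor, J. A. Smolin, A. V. Thapliyal. Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem. *IEEE Trans. Inf. Theory*, 48, 2002.

[CK11] I. Csiszár, J. Körner. *Information Theory: Coding Theorems for Discrete Memoryless Systems*. 2nd ed., Cambridge University Press, 2011.

[CLMW11] T. S. Cubitt, D. Leung, W. Matthews, A. Winter. Zero-error channel capacity and simulation assisted by non-local correlations. *IEEE Trans. Inf. Theory*, 57, 2011.

[Csi80] I. Csiszár. Joint source-channel error exponent. *Probl. Control Inf. Theory*, 9, 1980.

[Csi95] I. Csiszár. Generalized cutoff rates and Rényi's information measures. *IEEE Trans. Inf. Theory*, 41, 1995.

[GKOV16] W. Gao, S. Kannan, S. Oh, P. Viswanath. Conditional dependence via Shannon capacity: axioms, estimators and applications. arXiv:1602.03476.

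[GOR+25] F. Girardi, A. Oufkir, B. Regula, M. Tomamichel, M. Berta, L. Lami. Umlaut information. Preprint, 2025.

[LCR+24] P. Lipka-Bartosik, C. T. Chubb, J. M. Renes, M. Tomamichel, K. Korzekwa. Quantum dichotomies and coherent thermodynamics beyond first-order asymptotics. *PRX Quantum*, 5, 2024.

[Mat12] W. Matthews. A linear program for the finite block length converse of Polyanskiy–Poor–Verdú via nonsignaling codes. *IEEE Trans. Inf. Theory*, 58, 2012.

[Nak19] B. Nakiboğlu. The Augustin capacity and center. *Probl. Inf. Transm.*, 55, 2019.

[OB26] A. Oufkir, M. Berta. Channel dichotomies. arXiv:2610.41858.

[OCCB24] A. Oufkir, M. X. Cao, H.-C. Cheng, M. Berta. Exponents for shared randomness-assisted channel simulation. arXiv:2410.07051.

[OTB24] A. Oufkir, M. Tomamichel, M. Berta. Error exponent of activated non-signaling assisted classical-quantum channel coding. Preprint, 2024.

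[OYB25] A. Oufkir, Y. Yao, M. Berta. Strong converse exponent of channel interconversion. arXiv:2509.15200.

[Pol13] Y. Polyanskiy. Saddle point in the minimax converse for channel coding. *IEEE Trans. Inf. Theory*, 59, 2013.

[Ren16] J. M. Renes. Relative submajorization and its use in quantum resource theories. *J. Math. Phys.*, 57, 2016.

[SHT26] T. Shariat, M. Hoogsteder-Riera, M. Tomamichel. Monotonicity of the Rényi channel capacity under non-signaling assisted channel simulation. arXiv:2609.34213.

# Appendix

## A Proof of Proposition 2

For nonnegative vectors $p,q$, write $\Phi_\gamma(p,q)=\sum_\omega\min\{p_\omega,\gamma q_\omega\}$. This is concave in $(p,q)$, and it cannot decrease when the same stochastic map is applied to both. We write $|\cdot|$ for total mass. The following is a form of the Blackwell–Renes criterion.

**Lemma 1.** Let $p,\hat p$ be probability vectors, let $q,\hat q$ be nonnegative vectors, and let $\epsilon\ge0$. Suppose $\Phi_\gamma(p,q)\le\Phi_\gamma(\hat p,\hat q)+\epsilon$ for all $\gamma>0$. Then some substochastic kernel $K$ satisfies $Kp\le\hat p$, $Kq\le\hat q$ and $|Kp|\ge1-\epsilon$.

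### A.1 The lower bound

Take a box with error $\epsilon$ for the source $W^{\otimes n}\otimes\mathrm{id}_M$. Let $Q$ be the product of $Q_n$ and the uniform distribution on $M$ letters.

For each $a$, let $p$ be the joint law of the source's input and output under $P_a$, and let $q=P_a\times Q$. The stochastic kernel $\Pi/P_a$ sends $p$ to $\tilde V_a$. It sends $q$ to $Q'(b)=\sum_yQ(y)N(b|y)$, which does not depend on $a$.

Let $\pi_a$ be the law of the type of the $\mathcal X^n$ part of the input. For $\gamma=Me^{n\theta}$,
$$\sum_P\pi_a(P)F_P(\theta)=\Phi_\gamma(p,q)\le\Phi_\gamma(\tilde V_a,Q')\le\Phi_\gamma(V_a^{\otimes m},Q')+\epsilon .$$
Average this over all permutations of a word $a$ of type $S$. On the left, $\pi_a$ is replaced by its average. On the right, concavity lets us replace $Q'$ by its average over permutations. That average is constant on type classes, so it is at most $\hat k_m\hat Q_m$. The right side is therefore at most $\hat F_S(\theta+\frac1n\log(M\hat k_m))+\epsilon$, as required. ∎

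### A.2 The upper bound

Let $\epsilon=\Delta_n(\frac1n\log(M/k_n))$. For $a$ of type $S$, take weights $\pi$ attaining the minimum in (4). Let $P_a$ draw a type from $\pi$, and then a uniform sequence of that type.

Let $p$ and $q$ be the laws of the joint type of $(x,y)$ under $P_a(x)W^{\otimes n}(y|x)$ and under $P_a(x)Q_n(y)$. The ratio of these two measures is constant on each joint type class. Hence $\Phi_{e^{n\theta}}(p,q)=\sum_P\pi(P)F_P(\theta)$.

Apply Lemma 1 with $\hat p=V_a^{\otimes m}$ and $\hat q=(M/k_n)\hat Q_m$. We obtain a kernel $K_a(b|x,y)$ that depends on $(x,y)$ only through the joint type. Then
$$L_a(b|y)=\sum_xP_a(x)K_a(b|x,y)$$
depends on $y$ only through its type. Each type class has $Q_n$-mass $1/k_n$, so for every $y$,
$$L_a(b|y)/k_n\le(K_aq)(b)\le(M/k_n)\hat Q_m(b).$$

Next include the side channel. Replace $x$ by $(x,j)$ with $j$ uniform, $y$ by $(y,j')$, and $K_a$ by $K_a\mathbf 1\{j=j'\}$. This leaves $K_ap$ unchanged and divides $L_a$ by $M$. Now $L_a(b|y)\le\hat Q_m(b)$, and we can define
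$$\Pi(x,b|a,y)=P_a(x)K_a(b|x,y)+P_a(x)\big(1-|K_a(\cdot|x,y)|\big)\frac{\hat Q_m(b)-L_a(b|y)}{1-|L_a(\cdot|y)|},$$
with $0/0=0$. Summing over $b$ gives $P_a(x)$, and summing over $x$ gives $\hat Q_m(b)$. So $\Pi$ is non-signaling.

Both $\tilde V_a$ and $V_a^{\otimes m}$ dominate $K_ap$, whose mass is at least $1-\epsilon$. Their total variation distance is therefore at most $\epsilon$. ∎

### A.3 Proof of Lemma 1

By linear programming duality, the largest value of $|Kp|$ under the first two constraints is
$$\min_{u,v\ge0}\Big[\sum_b(u_b\hat p_b+v_b\hat q_b)+\sum_\omega\varphi(p_\omega,q_\omega)\Big],\qquad \varphi(s,t)=\max_b\big((1-u_b)s-v_bt\big)_+ .$$
The function $\varphi(1,\cdot)$ is convex, piecewise linear and nonincreasing, with values in $[0,1]$. Hence $\varphi(s,t)=\sum_ic_i(s-\gamma_it)_+$ for some $c_i,\gamma_i\ge0$ with $\sum_ic_i\le1$.

The hypothesis says that $\sum(p-\gamma q)_+\ge\sum(\hat p-\gamma\hat q)_+-\epsilon$, and this also holds at $\gamma=0$. Thus
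$$\sum_\omega\varphi(p_\omega,q_\omega)\ge\sum_b\varphi(\hat p_b,\hat q_b)-\epsilon\ge\sum_b\big((1-u_b)\hat p_b-v_b\hat q_b\big)-\epsilon .$$
So the dual objective is always at least $1-\epsilon$. ∎

## B Proof of Theorem 1

We use two lemmas, whose proofs follow the main argument.

**Lemma 2.** Fix $\delta>0$, and let $P_n$ be a type within $O(1/n)$ of $P$. Uniformly in $P$ and $\theta$,
$$F_{P_n}(\theta)=e^{-ne^-_P(\theta)+o(n)},\qquad e^{-ne^+_P(\theta+\delta)+o(n)}\le G_{P_n}(\theta)\le e^{-ne^+_{P_n}(\theta-\delta)+o(n)}.$$
The same estimates hold for $\hat F_{S_n}(\theta+r)$ and $\hat G_{S_n}(\theta+r)$, with $f^\pm$ in place of $e^\pm$.

**Lemma 3.** If $(\rho,r,E)$ is feasible and $\delta>0$, then $\Delta_n(r+3\delta)\le e^{-nE+o(n)}$.

**Achievability.** Let $0<E<E^*(\rho)$ and $\delta>0$. Since $k_n$ is polynomial in $n$, Proposition 2 and Lemma 3 give
$$\varepsilon_n(\rho,\lceil e^{4\delta n}\rceil)\le e^{-nE+o(n)}.$$
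Let $\delta\downarrow0$ and $E\uparrow E^*(\rho)$ sufficiently slowly with $n$. This gives a sequence $M_n=e^{o(n)}$ whose exponent is at least $E^*(\rho)$.

**Converse.** Suppose that $M_n=e^{o(n)}$ and $\varepsilon_n(\rho,M_n)\le e^{-nE}$ for infinitely many $n$, where $E>0$. We show that $(\rho,0,E)$ is feasible.

Fix $S$, and choose types $S_n$ within $O(1/n)$ of it. Along the subsequence, Proposition 2 gives weights $\pi_n$ such that
$$\sum_P\pi_n(P)F_P(\theta')\le\hat F_{S_n}(\theta'+o(1))+e^{-nE}\qquad\text{for all }\theta'.\tag{9}$$

First keep a single term on the left and use Lemma 2. Uniformly in $P$ and $\theta'$,
$$-\tfrac1n\log\pi_n(P)+e_P^-(\theta')\ge\min\{E,f_S^-(\theta')\}-o(1).$$
Taking the supremum over $\theta'$ gives
$$\pi_n(P)\le e^{-nw_S(P)+o(n)}.\tag{10}$$

Next fix $\theta$ with $f_S^+(\theta)<E$, and fix $\delta>0$. Subtract (9) from one at $\theta'=\theta-2\delta$. For large $n$, Lemma 2 gives
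$$\sum_P\pi_n(P)G_P(\theta-2\delta)\ge\hat G_{S_n}(\theta-\delta)-e^{-nE}\ge e^{-nf_S^+(\theta)+o(n)}.$$
The sum has polynomially many terms. By (10) and Lemma 2, some type $P_n$ therefore satisfies
$$w_S(P_n)+e^+_{P_n}(\theta-3\delta)\le f_S^+(\theta)+o(1).$$
Pass to a convergent subsequence as $n\to\infty$, and then again as $\delta\downarrow0$. Continuity of $w_S$ and lower semicontinuity of $e^+$ give a distribution $P$ satisfying (6). ∎

### B.1 Proof of Lemma 2

Fix $x$ of type $P_n$, and split $\mathcal Y^n$ into the polynomially many shells of fixed conditional type $T$. Both $W^{\otimes n}(\cdot|x)$ and $Q_n$ are constant on each shell. Inadmissible shells have zero $W^{\otimes n}$-mass. By the standard bounds on type classes [CK11], an admissible shell has masses
$$e^{-nD(P_n,T)+O(\log n)}\qquad\text{and}\qquad e^{-nI(P_n,T)+O(\log n)}$$
under these two measures.

Every admissible $(P,T)$ can be approximated by a pair $(P_n,T_n)$, with $T_n$ an admissible conditional type, so that the joint distributions differ by $O(1/n)$. The quantities $D$ and $I$ are uniformly continuous functions of the joint distribution.

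A shell contributes $e^{-n\max\{D,I-\theta\}+O(\log n)}$ to $F$. Proposition 1(c) then gives the first estimate.

A shell contributes to $G$ only if $I-D\ge\theta-o(1)$, and it contributes at most its $W^{\otimes n}$-mass. This gives the upper bound on $G$.

For the lower bound we may assume $e_P^+(\theta+\delta)<\infty$. Approximate the channel $T$ that attains this value. For large $n$ the resulting shell has $I-D\ge\theta+\delta/2$, so it contributes at least half of its mass.

The proof for the target is the same, since $m/n\to\rho$. ∎

### B.2 Proof of Lemma 3

For each target type $S$, take $\pi(P)=e^{-nw_S(P)}/Z$. The function $w_S$ is nonnegative, vanishes somewhere, and is continuous uniformly in $S$. Hence $Z=e^{o(n)}$. All estimates below are uniform in $S$ and $\theta$, and we write $\kappa=\kappa(\delta)$.

*The case $\theta\le\theta_S-\delta$.* By (5) and Lemma 2,
$$\sum_P\pi(P)F_P(\theta)\le e^{-nE+o(n)}+e^{-nf_S^-(\theta)+o(n)}.$$
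By Lemma 2 and (2),
$$\hat F_S(\theta+r+3\delta)\ge\hat F_S(\theta+r+\delta)\ge e^{-nf_S^-(\theta)+n\kappa+o(n)}.$$
So for large $n$ the bracket in (4), at shift $r+3\delta$, is at most $e^{-nE+o(n)}$.

*The case $\theta\ge\theta_S-\delta$.* The same bracket equals $\hat G_S(\theta+r+3\delta)-\sum_P\pi(P)G_P(\theta)$. By Lemma 2, its first term is at most $e^{-nf_S^+(\theta+2\delta)+o(n)}$. If $f_S^+(\theta+2\delta)\ge E$, we are done.

Otherwise $f_S^+(\theta+\delta)<E$. Choose $P$ satisfying (6) at $\theta+\delta$, and a type $P_n$ within $O(1/n)$ of it. Lemma 2 and (3) give
$$\pi(P_n)G_{P_n}(\theta)\ge e^{-nf_S^+(\theta+\delta)+o(n)}\ge e^{-nf_S^+(\theta+2\delta)+n\kappa+o(n)}.$$
The bracket is then negative for large $n$. ∎

## C Proof of Theorem 2

The upper bound is contained in Theorem 1. For the lower bound, Proposition 2 shows that plain simulation needs a slightly *negative* shift $r$. We obtain it by giving up a little rate.

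Say that $P$ *covers* $S$ at $(\rho,r,E)$ if $w_S(P)=0$ for these parameters, that is, if $e_P^-\ge\min\{E,f_S^-\}$.

**Lemma 4.** Suppose that $P$ covers $S$ at $(\rho,0,E)$.

(a) If $0<c<1$ and $I_\alpha(P',W)\ge cI_\alpha(P,W)$ on $[0,1]$, then $P'$ covers $S$ at $(c\rho,0,cE)$.

(b) For every $T$ with $D(P,T)<E$, there is $\hat T$ with $\rho D(S,\hat T)\le D(P,T)$ and $\rho I(S,\hat T)\le I(P,T)$.

(c) $I_1(P,W)\ge\rho I_1(S,V)$ and $U(P,W)\ge\min\{E,\rho U(S,V)\}$.

**Lemma 5.** Suppose that $(\rho,0,E)$ is feasible and $E<E_c(\rho)$. For every $t\in(0,1)$ there is $\delta>0$ such that $(t\rho,-\delta,tE)$ is feasible.

Given these, let $\rho'>\rho$ and $0<E<\min\{E^*(\rho'),E_c(\rho)\}$. Note that $E_c(\rho)\le E_c(\rho')$. Choose $t<1$ with $t\rho'\ge\rho$. By Lemma 5, $(t\rho',-\delta,tE)$ is feasible for some $\delta>0$. Apply Lemma 3 with $\delta/4$ in place of $\delta$, and Proposition 2 with $M=1$. This gives
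$$\varepsilon_n(\rho,1)\le\varepsilon_n(t\rho',1)\le e^{-ntE+o(n)}.$$
Let $t\uparrow1$, let $E$ increase to its bound, and let $\rho'\downarrow\rho$. ∎

### C.1 Proof of Lemma 4

Part (a) follows from the monotonicity of $e^-[h]$ in $h$ and the scaling identity
$$e^\pm[ch](\theta)=c\,e^\pm[h](\theta/c).\tag{11}$$

For (b), put $\theta=I(P,T)-D(P,T)$. Proposition 1(c) gives $e_P^-(\theta)\le D(P,T)<E$. Covering then implies $f_S^-(\theta)\le D(P,T)$. The channel $\hat T$ attaining $f_S^-(\theta)$ has both properties.

For the first claim in (c), apply (b) to $T=W$. For the second, we may assume $U(P,W)<E$. Apply (b) to a channel $T$ with $I(P,T)=0$ and $D(P,T)=U(P,W)$. ∎

### C.2 Proof of Lemma 5

Let $c=t^{1/3}$, let $P^\circ$ be uniform on $\mathcal X$, and put $\eta=(1-c)I_1(P^\circ,W)>0$. Fix $S$. The constant $\delta$ chosen below will not depend on $S$.

**Step 1: a cover with large umlaut information.** We claim that some $P_1$ covers $S$ at $(c\rho,0,cE)$ and has $U(P_1,W)\ge E$.

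If $E<u(W)$, feasibility gives a cover $P$ of $S$ at $(\rho,0,E)$. Let $P_1$ be the distribution $P'$ from the definition of $u(W)$, and use Lemma 4(a).

Otherwise $E<\rho u(V)$. Choose $S'$ with $\rho U(S',V)\ge E$ and $I_\alpha(S',V)\ge cI_\alpha(S,V)$ on $[0,1]$. Let $P_1$ cover $S'$ at $(\rho,0,E)$. Then $P_1$ covers $S$ at $(c\rho,0,cE)$, and $U(P_1,W)\ge E$ by Lemma 4(c).

**Step 2: a cover at negative shift.** Let $P_2=cP_1+(1-c)P^\circ$. By concavity and Lemma 4, $P_2$ covers $S$ at $(c^2\rho,0,c^2E)$, and
$$U(P_2,W)\ge cE,\qquad I_1(P_2,W)\ge t\rho I_1(S,V)+\eta .\tag{12}$$

Consider the set of admissible pairs $(P,T)$ with
$$P\ge(1-c)P^\circ,\qquad U(P,W)\ge cE,\qquad D(P,T)\le c^2E .$$
On distributions of full support, $U(\cdot,W)$ is either continuous or identically infinite. So this set is compact. It contains no pair with $I(P,T)=0$, because such a pair would have $D(P,T)\ge U(P,W)>c^2E$. Hence $I(P,T)\ge i_0$ on this set, for some $i_0>0$ independent of $S$. Set
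$$\delta=\min\{(1-c)i_0,\ \eta/2,\ t\,\kappa(\eta/2)\},$$
where $\kappa$ is the function from Proposition 1(d) at rate $\rho$.

We keep $f^\pm$ and $w$ for the parameters $(\rho,0,E)$. We write $\tilde f^\pm$ and $\tilde w$ for $(t\rho,-\delta,tE)$. By (11),
$$\tilde f_S^\pm(\theta)=t\,f_S^\pm\big((\theta-\delta)/t\big).$$

Suppose $e_{P_2}^-(\theta)<tE$, and let $T$ attain this value in Proposition 1(c). Write $D=D(P_2,T)$ and $I=I(P_2,T)$. Then $D<c^2E$, so $I\ge i_0$. Lemma 4(b), at rate $c^2\rho$, gives $\hat T$ with
$$t\rho D(S,\hat T)\le D,\qquad t\rho I(S,\hat T)+\delta\le cI+\delta\le I .$$
Thus $\tilde f_S^-(\theta)\le\max\{D,I-\theta\}=e_{P_2}^-(\theta)$. This proves that $\tilde w_S(P_2)=0$.

**Step 3: the other input distributions.** For any $P$, let $P'=tP+(1-t)P^\circ$. By concavity, $I_\alpha(P',W)\ge tI_\alpha(P,W)$ for all $\alpha$. For $\alpha\ge1$ the inequality holds with $\eta$ added on the right. By (11) and the 1-Lipschitz property of $f_S^-$,
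$$\tilde w_S(P')\le t\,w_S(P)+\delta,\qquad e_{P'}^+(\theta)\le t\,e_P^+\big((\theta-\eta)/t\big).\tag{13}$$

**Step 4: feasibility.** Let $\tilde f_S^+(\theta)<tE$. If $\theta\le t\rho I_1(S,V)+\eta$, then (12) gives $e_{P_2}^+(\theta)=0$. So $P_2$ satisfies (6) for the new parameters.

Otherwise put $\theta_1=(\theta-\eta)/t$. Then $\theta_1>\rho I_1(S,V)$ and $(\theta-\delta)/t\ge\theta_1+\eta/2$. By (3),
$$t f_S^+(\theta_1)+t\kappa(\eta/2)\le\tilde f_S^+(\theta).$$
In particular $f_S^+(\theta_1)<E$, so some $P$ satisfies $w_S(P)+e_P^+(\theta_1)\le f_S^+(\theta_1)$. By (13),
$$\tilde w_S(P')+e_{P'}^+(\theta)\le tf_S^+(\theta_1)+\delta\le\tilde f_S^+(\theta).$$
This is (6) for the new parameters. ∎

## D Proof of Proposition 3

Let $P^\circ$ be uniform on $\mathcal X$.

- (a) Take $P'=cP+(1-c)P^\circ$. It has full support, so $U(P',W)=\infty$. Concavity gives $I_\alpha(P',W)\ge cI_\alpha(P,W)$.

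- (b) Take $P'=P^\star$.

- (c) For $\alpha<1$, put $\lambda=\alpha/(1-\alpha)$. By (1), $I_\alpha(P,W)=\min_T\{I+\lambda D\}$. This is nonnegative, concave and nondecreasing in $\lambda$, and it is at most $\lambda U(P,W)$ whenever $U(P,W)$ is finite.

  The functions $I_{1/2}(\cdot,W)$ and $I_1(\cdot,W)$ are continuous and have the same zeros. So $c_0=I_{1/2}(P^\circ,W)$ is positive. By compactness, there is $u_0\in(0,c_0]$ such that $I_{1/2}(P,W)<u_0$ implies $I_1(P,W)\le c_0$.

  If $U(P,W)\ge u_0$, take $P'=P$. Otherwise $I_{1/2}(P,W)<u_0$, and for all $\alpha\in[0,1]$,
  $$I_\alpha(P,W)\le c_0\min\{\lambda,1\}\le I_\alpha(P^\circ,W).$$
  In this case take $P'=P^\circ$, which has $U(P^\circ,W)\ge c_0\ge u_0$. Hence $u(W)\ge u_0>0$. ∎
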